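\documentclass[reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,tikz-cd}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\atl}[1]{\mathsf{aTL}_{#1}}
\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\X}[1]{\mathsf{X}_{#1}}
\newcommand{\Li}[1]{\mathsf{L}_{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\fD}{\mathsf{D}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fO}{\mathsf{O}}
\newcommand{\bV}{\overline V}
\newcommand{\bT}{\overline T}
\newcommand{\K}{\mathcal K}
\newcommand{\up}{|{+}\rangle}
\newcommand{\dn}{|{-}\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
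\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Periodic spin chains over an arbitrary field]{Periodic spin chains as modules over the affine Temperley-Lieb algebra in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine Temperley-Lieb algebra $\atl N$ acts on each spin sector of the twisted XXZ chain. Pinet and Saint-Aubin found the Loewy diagrams of these modules over $\mathbb C$. We extend their theorem to every field and all values of the parameters. When $q^2$ has finite order $\ell$, a non-simple sector corresponds, under a Morita equivalence, to an explicit module built from two-part permutation modules of symmetric groups on at most about $N/\ell$ letters. This identifies its whole lattice of submodules. We decide exactly when the complex diagram survives in characteristic $p$, prove that no Loewy diagram exists for large $N$, and give the socle and head in closed form. We also compute the dimension of the space of morphisms between any two sectors, a question left open over $\mathbb C$.
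\end{abstract}

\maketitle
\tableofcontents

\begin{center}{\scshape List of common symbols}\par\medskip
\begin{tabular}{rl}
$\kk,\ p,\ \ell$ & the field, its characteristic, the order of $q^2$\\
$\X{N;d,z},\ \Li{N;t,x}$ & spin sectors and simple $\atl N$-modules (subsection \ref{sub:action})\\
$\nu,\ m,\ b$ & integers attached to a critical pair $(d,z)$ (equation \eqref{eq:numb})\\
$\M,\ \B$ & the reduced chain and its algebra (definition \ref{def:reduced})\\
$\Delta_\mu,\ P_a,\ \bV$ & modules over the quantum group (section \ref{sec:quantum})\\
$\Theta_\mu,\ \pi_\mu$ & translation functors and their idempotents (subsection \ref{sub:transl})\\
$\bT(n)$ & indecomposable tilting modules of $SL_2$ (appendix \ref{app:perm})
\end{tabular}
\end{center}

\section{Introduction}

Quantum Schur-Weyl duality identifies the Temperley-Lieb algebra $\tl N$ with the centralizer of the quantum group of $\mathfrak{sl}_2$ on a chain of $N$ spins $\frac12$. It holds over every field and for every non-zero $q$. Closing the chain into a ring with a twist $z$, as Pasquier and Saleur did \cite{PS}, enlarges $\tl N$ to the affine algebra $\atl N$. The larger algebra no longer commutes with the quantum group, but it preserves the total spin. The resulting sectors $\X{N;d,z}$ are the subject of this paper.

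Over $\mathbb C$ their structure was found by Pinet and Saint-Aubin \cite{PSA}, building on the cellular modules of Graham and Lehrer \cite{GL} and on a morphism of Morin-Duchesne and Saint-Aubin \cite{MDSA}. The sectors are then multiplicity free, with at most three Loewy layers. The proof uses intertwiners between sectors, which have since been applied to the degeneracies of the XXZ spectrum \cite{HGP}. The determination of all morphisms between sectors is proposed as a problem in \cite[section 6]{PSA}.

In positive characteristic, Cox, Graham and Martin computed the decomposition numbers of the blob algebra \cite{CGM}. Martin, Sen\'ecal and Spencer recently described the submodules of the cell modules of the ordinary algebra $\tl N$ \cite{MSS}, which are multiplicity free. The periodic sectors are not. For $q=z=1$ they are the permutation modules of the symmetric group on subsets of a fixed size, whose structure has been studied in detail for small subsets \cite{MO,KMT}.

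We show that these permutation modules govern every root of unity and every twist. The diagram of \cite{PSA} gives the submodule lattice over any field, once each node is replaced by a permutation module and each arrow by the map that adds or removes one letter. In characteristic zero this is a new proof of the theorem of \cite{PSA}. It does not need the vanishing of extensions that is quoted there, as lemma 5.2, from a work in preparation.

Our tools combine several known ideas. A chain with a quantum group module attached at one end carries an action of the blob algebra \cite{ILZ,CGS}. When that module is simple of small dimension, one gets the seam algebras \cite{MRR,LRSA}, and lemma \ref{lem:seam} is a categorical form of the fact that they are quotients of the blob algebra. Idempotent truncations of the blob algebra contain Temperley-Lieb algebras with loop weight $\pm2$, as shown by Libedinsky and Plaza \cite{LP} and used by Hazi, Martin and Parker \cite{HMP}. We apply such a truncation to the spin sectors and use the quantum Frobenius map to compute it entirely, including the maps between its different pieces.

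Section \ref{sec:main} states the results. Section \ref{sec:atl} studies the chain as an $\atl N$-module, finds the morphisms, and settles the generic parameters. Section \ref{sec:quantum} realizes the chain inside a module over the quantum group. Section \ref{sec:struc} proves the structure theorems, and section \ref{sec:concl} says what remains open. Appendix \ref{app:perm} contains the computations on permutation modules.

\section{The main results}\label{sec:main}

Let $\kk$ be a field of characteristic $p\geq0$, let $q,z\in\kk^\times$, and let $\ell\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q^2$. Fix $N\geq1$ and $d\equiv N \pmod 2$ with $|d|\leq N$. The sector $\X{N;d,z}$ is spanned by the words of length $N$ in the letters $\pm$, read as $\pm1$, whose sum is $d$. It is the module $\X{N;d,z}^+$ of \cite{PSA}. Since $d$ may be negative, the modules $\X{N;d,z}^-\simeq\X{N;-d,z^{-1}}$ are also covered. The action and the simple modules $\Li{N;t,x}$ are recalled in subsection \ref{sub:action}.

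Call $(d,z)$ \emph{critical} if $\ell<\infty$ and $z^2\in q^{d+2\mathbb Z}$. The other pairs behave as they do over $\mathbb C$, where the following statement is known \cite{Zel,PSA}.

\begin{theorem}\label{thm:generic}
Suppose that $(d,z)$ is not critical. If no $t\equiv N\pmod 2$ with $|d|<t\leq N$ satisfies \textup{(A)} $z^2=q^t$ or \textup{(B)} $z^2=q^{-t}$, then $\X{N;d,z}$ is simple. Otherwise $\X{N;d,z}$ is indecomposable of length two. Its head is $\Li{N;t,zq^{(d-t)/2}}$ in case \textup{(A)}, and its socle is $\Li{N;t,zq^{(t-d)/2}}$ in case \textup{(B)}.
\end{theorem}

For a critical pair, define integers $\nu,m,b$ by
\begin{equation}\label{eq:numb}
z^2=q^{d+2\nu},\quad 1\leq\nu\leq\ell,\qquad\qquad d+\nu=\ell m+b,\quad 0\leq b<\ell .
\end{equation}
Consider four \emph{families} $f$, with the following data and arrows.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
f&m_f&t=t(f,n)&x(f,n)\\ \hline
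\fD&m-1&\ell(n+1)+b-\nu&zq^{(t-d)/2}\\
\fT&m&\ell(n+2)-b-\nu&zq^{(t-d)/2}\\
\fS&m&\ell n+b+\nu&z^{-1}q^{(t+d)/2}\\
\fH&m+1&\ell(n+1)-b+\nu&z^{-1}q^{(t+d)/2}
\end{array}
\qquad\qquad
\begin{tikzcd}[row sep=small,column sep=small]
&\fS\ar[dl]\ar[dr]&\\ \fD\ar[dr]&&\fH\ar[dl]\\ &\fT&
\end{tikzcd}
\end{equation}
Discard $\fS$ and $\fH$ if $\nu=\ell$, and discard $\fT$ and $\fH$ if $b=0$. In the terminology of \cite{PSA}, subcases (i), (ii) and (iii) are those where one, two and four families remain.

A \emph{node} is a pair $v=(f,n)$ with $n\geq|m_f|$, $n\equiv m_f\pmod 2$ and $t(v)\leq N$. We call $t(v)$ its \emph{size}. If four families remain and $m=0$, there is one more node $\fO$, which forms a family by itself, with arrows $\fS\to\fO\to\fT$. It has size $|d|$, and $x(\fO)$ is $z$ if $d\geq0$ and $z^{-1}$ otherwise.

Let $\M_{n,j}$ be the span of the words of length $n$ and sum $j$. This is the permutation module of $\mathfrak S_n$ on subsets of size $\frac12(n-j)$. A \emph{cup} inserts $|{-}{+}\rangle-|{+}{-}\rangle$ at some position of a word, and a \emph{cap} contracts two adjacent letters with $\langle{+}{-}|-\langle{-}{+}|$. A cap followed by a cup at the same position is $s-1$, where $s$ is the transposition of the two letters.

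\begin{definition}\label{def:reduced}
The \emph{reduced chain} is $\M=\bigoplus_v\M_v$, where $v$ runs over the nodes, $\M_{(f,n)}=\M_{n,m_f}$ and $\M_\fO=\kk$. The algebra $\B\subseteq\End_\kk\M$ is generated by the projections on the $\M_v$ and by the following maps between nodes.
\begin{enumerate}
\item The cups and caps between $(f,n)$ and $(f,n+2)$.
\item For each arrow $f\to g$ of \eqref{eq:table}, with $\varepsilon=m_g-m_f=\pm1$: the map $(f,n)\to(g,n+1)$ that appends the letter $\varepsilon$, and the map $(f,n)\to(g,n-1)$ that deletes a final letter $-\varepsilon$ and kills the words ending in $\varepsilon$.
\item The identity maps $(\fS,0)\to\fO\to(\fT,0)$ of $\kk$.
\end{enumerate}
The pair $(d,z)$ is \emph{problematic} if $d=0$ and $q+q^{-1}=z+z^{-1}=0$. In that case the node of size $0$ is finally deleted, and the composites that pass through it are kept.
\end{definition}

\begin{theorem}\label{thm:main}
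Let $\kk$ be any field and $(d,z)$ a critical pair. The image of $\atl N$ in $\End_\kk\X{N;d,z}$ is Morita equivalent to $\B$, by an equivalence that sends $\X{N;d,z}$ to $\M$. In particular, the submodule lattice of $\X{N;d,z}$ is isomorphic to the lattice of $\B$-submodules of $\M$.

The composition factors of $\X{N;d,z}$ are the pairwise non-isomorphic modules $\Li v=\Li{N;t(v),x(v)}$, one for each node. The multiplicity of $\Li v$ is $1$ if $p=0$ or $v=\fO$. If $p>0$, $v=(f,n)$ and $n+1=\sum_{i=0}^h b_ip^i$ in base $p$ with $b_h\neq0$, it is the number of distinct integers $b_hp^h\pm b_{h-1}p^{h-1}\pm\dots\pm b_0$ that exceed $|m_f|$.
\end{theorem}

The multiplicities have the form familiar from \cite{CGM}; the new content is the equivalence. The maps of definition \ref{def:reduced} involve neither $q$ nor $z$.

Following Alperin \cite{Alp}, an oriented graph on the composition factors of a module is a \emph{Loewy diagram} if the submodules correspond, as a lattice, to the sets of vertices closed under following arrows. Let $\Gamma$ be the graph on the $\Li v$ with an arrow for each map in (2) and (3). For a problematic pair with $\ell=N=2$, add the arrow $(\fS,0)\to(\fT,0)$. For $d\geq0$ this is the graph of \cite[theorem 2.4]{PSA}, and that theorem is the case $\kk=\mathbb C$ of theorem \ref{thm:generic} and of part (a) below.

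\begin{theorem}\label{thm:diagram}
Let $(d,z)$ be critical.

\noindent\textup{(a)} The following are equivalent: $\Gamma$ is a Loewy diagram of $\X{N;d,z}$; the module $\X{N;d,z}$ is multiplicity free; the binomial coefficient $\binom{n}{(n-m_f)/2}$ is non-zero in $\kk$ for every node $(f,n)$.

\noindent\textup{(b)} Let $p>0$ and $c\geq2$. For all large enough $N$, the module $\X{N;d,z}$ has a subquotient $\Li v^{\oplus c}$. Its submodule lattice is then not distributive, so it has no Loewy diagram at all.
\end{theorem}

For example, take $p=2$, $\ell=3$ and $(N,d,z)=(6,0,1)$. The nodes are $(\fD,0)$ and $(\fD,2)$, and the sector is uniserial with factors $\Li{6;6,1}$, $\Li{6;0,1}$, $\Li{6;6,1}$. Its complex counterpart is semisimple.

\begin{theorem}\label{thm:socle}
Let $(d,z)$ be critical. Keep only the families that contain a node, and let $(f,n_f)$ be the last node of $f$. The socle of $\X{N;d,z}$ is multiplicity free. It contains $\Li v$ if and only if no arrow leaves the family of $v$ and, when $p>0$ and $v=(f,n)$,
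\begin{equation}\label{eq:digits}
\big(\tfrac12(n-m_f)\bmod p^{i+1}\big)>\big(n\bmod p^{i+1}\big)
\end{equation}
for every $i\geq0$ such that the digit $a_i$ of $p^i$ in $n+1$ is non-zero and $n+2(p-a_i)p^i\leq n_f$. The same holds for the head, with ``leaves'' replaced by ``enters''. For a problematic pair, the arrows are read before the node of size $0$ is deleted.
\end{theorem}

The last result answers the question of \cite{PSA} on morphisms. The answer does not depend on the characteristic.

\begin{theorem}\label{thm:hom}
Let $\X{N;d,z}$ and $\X{N;d',z'}$ be any two sectors. Put $\sigma=\frac12(d+d')$ and $\delta=\frac12(d'-d)$, and let $\eta=\dim\Hom_{\atl N}(\X{N;d,z},\X{N;d',z'})$.

\noindent\textup{(a)} If $zz'=q^\sigma=q^{-\sigma}$, then $\eta$ is the number of $t\equiv N\pmod 2$ with $\max(|d|,|d'|)\leq t\leq N$ and $z^2=q^t$, except that $\eta=1$ when this number is $0$ and $d'=-d$.

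\noindent\textup{(b)} Otherwise $\eta\leq1$. Equality holds if and only if $z'=zq^{-|\delta|}$ and one of the following is true: $\delta=0$; or $\delta>0$ and $z^2=q^{d'}$; or $\delta<0$ and $z'^2=q^{-d}$.

\noindent In particular $\End_{\atl N}\X{N;d,z}=\kk$ unless $z^2=q^d=q^{-d}$.
\end{theorem}

The conditions in (b) are those under which \cite{PSA} constructs intertwiners from divided powers. Outside case (a), there are thus no others.

\section{The XXZ spin chain as an $\atl N$-module}\label{sec:atl}

\subsection{The action of affine diagrams}\label{sub:action}
Let $V=\kk\up\oplus\kk\dn$ and $\beta=-q-q^{-1}$. Define
\[
\cup=|{-}{+}\rangle-q|{+}{-}\rangle,\qquad \cap=\langle{+}{-}|-q^{-1}\langle{-}{+}|,\qquad
\Omega|x_1\dots x_n\rangle=z^{-x_1}|x_2\dots x_nx_1\rangle .
\]
Write $\cup_j$ and $\cap_j$ for the first two maps at positions $j,j+1$, and $e_j=\cup_j\cap_j$. The maps $\cup$ and $\cap$ satisfy the zigzag identities and preserve the total spin, so these formulas respect isotopy on the cylinder. They define the usual representation of the affine Temperley-Lieb category \cite{GL} on the spaces $\X{n;d,z}$. A contractible loop acts as $\cap\cup=\beta$ and a non-contractible one as $\cap\Omega\cup=z+z^{-1}$. The endomorphism algebra of the object $N$ is $\atl N$, and it is generated by the $e_j$ and $\Omega^{\pm1}$. A diagram is \emph{planar} if it is made of cups and caps only.

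Let $\mathbf X=\bigoplus_n\X{n;d,z}$, over $|d|\leq n\leq N$ with $n\equiv N\pmod 2$. Let $\A\subseteq\End_\kk\mathbf X$ be spanned by all affine diagrams between these objects, and let $1_n\in\A$ be the projections. The image of $\atl N$ is $1_N\A1_N$.

The \emph{size} of a simple $\A$-module $L$ is the least $t$ with $1_tL\neq0$. All the $e_j$ vanish on $1_tL$. If $\Omega^{-1}$ acts there as the scalar $x$, we write $1_NL=\Li{N;t,x}$, taking $x=z$ when $t=0$. These are the simple modules of \cite{GL}, labelled as in \cite{PSA} so that $\Li{N;d,z}$ is a factor of $\X{N;d,z}$ for $d\geq0$.

\begin{lemma}\label{lem:size}
If $L$ has size $t$, then $1_nL\neq0$ for all $n\geq t$ occurring in $\mathbf X$, with one exception. For a problematic pair, the unique simple module of size $0$ is killed by every $1_n$ with $n>0$.
\end{lemma}
\begin{proof}
For $n\geq1$ the identity $1_n=\cap_2\cup_1$ factors through $n+2$. So does $1_0$, unless both kinds of loops vanish. If they do, every composite $0\to n\to0$ with $n>0$ contains a loop and is zero. Uniqueness follows from $1_0\A1_0=\kk$.
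\end{proof}

We shall use the following standard fact. If two idempotents $\pi,\pi'\in\A$ kill the same simple modules, then $\pi\A\pi$ and $\pi'\A\pi'$ are Morita equivalent, and $\pi\mathbf X$ corresponds to $\pi'\mathbf X$.

\subsection{Jucys-Murphy elements}
Put $\kappa=q-q^{-1}$ and $[r]=q^{r-1}+q^{r-3}+\dots+q^{1-r}$. The generators of the quantum group act on $V$ by $E\dn=\up$, $F\up=\dn$ and $K|\pm\rangle=q^{\pm1}|\pm\rangle$. They act on tensor products by $E\otimes1+K^{-1}\otimes E$, $F\otimes K+1\otimes F$ and $K\otimes K$, and they commute with cups and caps.

The elements $g_j=1+qe_j$ satisfy the Hecke relations. They fix $|{+}{+}\rangle$ and $|{-}{-}\rangle$, and
\begin{equation}\label{eq:g}
g|{-}{+}\rangle=q|{+}{-}\rangle,\qquad g|{+}{-}\rangle=q|{-}{+}\rangle+(1-q^2)|{+}{-}\rangle .
\end{equation}
Put $A_1=\Omega^{-1}g_{N-1}\cdots g_1$ and $A_{j+1}=g_j^{-1}A_jg_j^{-1}$, so that $A_N^{-1}=\Omega g_1\cdots g_{N-1}$. The algebra $\atl N$ is a quotient of the extended affine Hecke algebra. By Bernstein's presentation \cite{LusH}, the $A_j$ commute and $\atl N=\tl N\cdot\kk[A_1^{\pm1},\dots,A_N^{\pm1}]$.

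\begin{lemma}\label{lem:J}
Let $N_\pm=\frac12(N\pm d)$. On $\X{N;d,z}$ we have $A_1=z^{-1}q^{N_+}J$ and $A_N^{-1}=z^{-1}q^{N_-}J'$, where
\begin{align*}
J(\dn\otimes u)&=\dn\otimes u,& J(\up\otimes u)&=z^2q^{-d}\,\up\otimes u-\kappa\dn\otimes Eu,\\
J'(u\otimes\up)&=u\otimes\up,& J'(u\otimes\dn)&=z^2q^{d}\,u\otimes\dn-\kappa Fu\otimes\up .
\end{align*}
\end{lemma}
\begin{proof}
Apply \eqref{eq:g} repeatedly to a word. The product $g_{N-1}\cdots g_1$ sends $\dn\otimes u$ to $q^{N_+}u\otimes\dn$. It sends $\up\otimes u$ to $q^{N_-}u\otimes\up$ plus one term for each minus sign of $u$. In that term the sign is raised, the last letter is $-$, and the coefficient is $(1-q^2)q^{r+s}$, where $r$ counts the earlier minus signs of $u$ and $s$ the later plus signs. These terms add up to $-\kappa q^{N_+}Eu\otimes\dn$. Applying $\Omega^{-1}$ gives the first line. The second is the same computation from the right end.
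\end{proof}

Let $y_{r,s}=\sum_xq^{\mathrm{inv}(x)}|x\rangle$, over the words with $r$ plus signs and $s$ minus signs, where $\mathrm{inv}(x)$ counts the pairs in which a minus precedes a plus. It is zero if an index is negative. This vector spans the common kernel of the $\cap_j$ in its sector. Comparing coefficients gives
\begin{equation}\label{eq:y}
\begin{gathered}
y_{r,s}=\up\otimes y_{r-1,s}+q^r\dn\otimes y_{r,s-1}=y_{r,s-1}\otimes\dn+q^sy_{r-1,s}\otimes\up\qquad(r+s\geq1),\\
Ey_{r,s}=[r+1]\,y_{r+1,s-1},\qquad Fy_{r,s}=[s+1]\,y_{r-1,s+1}.
\end{gathered}
\end{equation}

\subsection{Morphisms between sectors}
\begin{proof}[Proof of theorem \ref{thm:hom}]
Let $\xi$ be the word made of $N_-$ minus signs followed by $N_+$ plus signs. It is fixed by the $g_j$ with $j\neq N_-$, and it generates $\X{N;d,z}$ over $\tl N$ by \eqref{eq:g}. By dimension, $\X{N;d,z}$ is induced from the trivial character of the corresponding parabolic Hecke algebra. The $\tl N$-linear maps to $\X{N;d',z'}$ therefore correspond to the possible images of $\xi$, which are the vectors
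\[
w=\sum_{i=i_0}^{i_1}c_i\;y_{i,N_--i}\otimes y_{N'_+-i,\,i-\delta},\qquad i_0=\max(0,\delta),\quad i_1=\min(N_-,N'_+).
\]
Here $N'_\pm=\frac12(N\pm d')$, and $i_1-i_0=\frac12(N-\max(|d|,|d'|))$.

By lemma \ref{lem:J}, $\xi$ is an eigenvector of $A_1$ if $N_-\geq1$, and of $A_N$ if $N_+\geq1$. On any vector fixed by the $g_j$ with $j\neq N_-$, an eigenvalue of $A_1$ is shared by $A_1,\dots,A_{N_-}$, and an eigenvalue of $A_N$ by the remaining $A_j$. By Bernstein's presentation, the map is thus $\atl N$-linear if and only if $w$ satisfies the same one or two eigenvalue equations as $\xi$.

Put $\alpha=z'z^{-1}q^{-\delta}$. These equations are $Jw=\alpha w$ and $J'w=\alpha q^{2\delta}w$, with $J$ and $J'$ taken in the target. Write $w=\up\otimes u+\dn\otimes u'$. The first equation says that $(z'^2q^{-d'}-\alpha)u=0$ and $(1-\alpha)u'=\kappa Eu$. Expand it with \eqref{eq:y}, and treat the second in the same way from the right end. With $c_{i_1+1}=0$, the result is the following system, for $i_0\leq i\leq i_1$:
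\begin{align}
(zz'-q^{\sigma})c_i&=0\quad(i>0),&(1-\alpha q^{2i})c_i&=q^{-1}(q^{N+\delta-2i}-q^{-\sigma})c_{i+1}\quad(i<N_-),\label{eq:h1}\\
(zz'-q^{-\sigma})c_i&=0\quad(i>\delta),&(1-\alpha q^{2i})c_i&=q^{-1}(q^{N+\delta-2i}-q^{\sigma})c_{i+1}\quad(i<N'_+).\label{eq:h2}
\end{align}
Line \eqref{eq:h1} is empty if $N_-=0$ and line \eqref{eq:h2} is empty if $N_+=0$, as they should be.

In case (b), the equations on the left force $c_i=0$ for $i>i_0$. They allow $c_{i_0}\neq0$ exactly when $\delta=0$, or $\delta>0$ and $zz'=q^\sigma$, or $\delta<0$ and $zz'=q^{-\sigma}$. Assume one of these. Then $i_0=N_-=N'_+$ is impossible, since it would give $\sigma=0$, $\delta\neq0$ and $zz'=1$, which is case (a). So one of the equations on the right is present for $i=i_0$, and it reads $\alpha q^{2i_0}=1$, that is, $z'=zq^{-|\delta|}$. This proves (b).

In case (a), the equations on the left are void and those on the right coincide. In terms of $\tilde c_j=c_{i_1-j}$ they read
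\[
(1-z^{-2}q^{N-2j})\,\tilde c_j=q^{\sigma-1}(q^{2j}-1)\,\tilde c_{j-1},\qquad 0\leq j\leq i_1-i_0,
\]
where the equation $j=0$ is omitted exactly when $\sigma=0$. The right side vanishes identically when $\ell$ divides $j$. The system therefore splits into blocks on which $\lfloor j/\ell\rfloor$ is constant, with a single block if $\ell=\infty$.

Each block is bidiagonal with non-zero subdiagonal, and at most one of its diagonal entries vanishes. Its kernel has dimension $1$ if such an entry exists and $0$ otherwise. Setting $t=N-2j$ gives the count for $\sigma\neq0$. If $\sigma=0$, the first block always contributes $1$. By periodicity it has a vanishing diagonal entry whenever some block does, and (a) follows.
\end{proof}

\subsection{The non-critical pairs}
\begin{proof}[Proof of theorem \ref{thm:generic}]
The pair is not problematic, so by lemma \ref{lem:size} we may work with the $\A$-module $\mathbf X$. Since $\X{|d|;d,z}$ is a line, exactly one composition factor has size $|d|$.

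Suppose that a simple submodule has size $t>|d|$. Its component at $t$ is killed by the caps, so it is spanned by $y_{r,s}$, with $r=\frac12(t+d)\geq1$ and $s\geq1$. By \eqref{eq:y},
\[
Jy_{r,s}=z^2q^{-d}\,\up\otimes y_{r-1,s}+q^{-r}\dn\otimes y_{r,s-1}.
\]
This is a multiple of $y_{r,s}$ only if $z^2=q^{-t}$. Transposition in the basis of words exchanges cups and caps up to scalars, and sends $\Omega$ at twist $z$ to $\Omega^{-1}$ at twist $z^{-1}$. A simple quotient of size $t>|d|$ therefore forces $z^2=q^t$. If neither condition has a solution, the factor of size $|d|$ is both the socle and the head, and the module is simple.

Otherwise $\ell=\infty$. The solution $t$ is unique and only one of the two conditions holds. Let $x$ be as in the statement. Then $x^2=q^{\pm d}$, so $\X{N;t,x}=\Li{N;t,x}$ is simple by the first part. By theorem \ref{thm:hom}, it is a quotient of $\X{N;d,z}$ in case (A) and a submodule in case (B), and $\End\X{N;d,z}=\kk$.

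The algebra $\tl N$ is now semisimple. The sector $\X{N;d,z}$ contains its simple module with $n$ through lines once for each $n\geq|d|$, and $\X{N;t,x}$ accounts for all $n\geq t$. Every other composition factor thus has size at most $t-2$, and is not killed by $1_{t-2}$. There is only one such factor, because $\X{t-2;d,z}$ is a line or is simple by the first part.
\end{proof}

\section{The XXZ spin chain inside a quantum group module}\label{sec:quantum}

In this section $(d,z)$ is critical and $\ell\geq2$, so $\kappa\neq0$. Put $\lambda=d+\nu=\ell m+b$.

\subsection{Lusztig's quantum group}
Let $U$ be Lusztig's divided power quantum group of $\mathfrak{sl}_2$ over $\kk$. Its modules are finite-dimensional and graded by weights in $\mathbb Z$, and $E^\ell=0$ on them. A vector is \emph{primitive} if it is killed by all the $E^{(r)}$ with $r>0$. We index Weyl modules by their dimension: $\Delta_\mu$ has highest weight $\mu-1$ and character $\chi_\mu$, and $\chi_0=0$. We use the following standard facts \cite{APW,Lus,STWZ}.

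\begin{itemize}
\item[(Q1)] The tilting modules are the summands of direct sums of tensor powers of $V$. They have Weyl filtrations and are closed under duals and tensor products. If $R$ has a Weyl filtration and $R'$ is tilting, then $\Ext^1_U(R,R')=0$, and $\dim\Hom_U(R,R')$ is the scalar product of their characters, the $\chi_\mu$ being orthonormal.
\item[(Q2)] The planar diagrams form a basis of $\Hom_U(V^{\otimes n},V^{\otimes n'})$. Those without caps take linearly independent values on $\up^{\otimes n}$. Facts (Q1) and (Q2) also hold for $SL_2$, with $q=1$.
\item[(Q3)] There is a simple module $\bV$ with basis $\bar v_\pm$ of weights $\pm\ell$, on which $E=F=0$. By the quantum Frobenius map, the planar diagrams with $q$ replaced by $q_*=q^{\ell^2}=\pm1$ act faithfully, by $U$-linear maps, between the tensor powers of $\bV$.
\item[(Q4)] For $1\leq a\leq\ell$, the module $\Delta_a$ is simple and tilting, and $\bV\otimes\Delta_a$ is simple. For $0<a<\ell$ there is a non-split exact sequence $0\to\Delta_{\ell-a}\to\Delta_{\ell+a}\to\bV\otimes\Delta_a\to0$.
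\end{itemize}

The Casimir element $C=\kappa^2FE+qK+q^{-1}K^{-1}$ acts on $\Delta_\mu$ as $c(\mu)=q^\mu+q^{-\mu}$. For $\mu\equiv\mu'\pmod 2$, we have $c(\mu)=c(\mu')$ if and only if $\mu\equiv\pm\mu'\pmod{2\ell}$. On $\bV\otimes R$, the element $C$ acts as $q^\ell(1\otimes C)$.

Let $C_j$ be the action of $C$ on the first $j+1$ factors of $R\otimes V^{\otimes n}$, and put $Y_j=\kappa^{-1}(C_j-q^{-1}C_{j-1})$. The coproduct gives
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_1(w\otimes\up)&=(C-q^{-1}K^{-1})w\otimes\up+\kappa Ew\otimes\dn,\\
Y_1(w\otimes\dn)&=qK^{-1}w\otimes\dn+\kappa qFK^{-1}w\otimes\up .
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{eq:JM}
Y_{j+1}=q\,g_j^{-1}Y_jg_j^{-1}.
\end{equation}
Indeed, for generic $q$ the operator $Y_1$ acts as $q^{\pm\mu}$ on $\Delta_{\mu\pm1}\subseteq\Delta_\mu\otimes V$, so $q^{-1}Y_1$ is the square of the braiding. The braiding of $V\otimes V$ is $q^{1/2}g^{-1}$, and \eqref{eq:JM} is the hexagon axiom. By \eqref{eq:Y} it is an identity of matrices over the integral form, so it specializes to $\kk$.

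A \emph{blob operator} $R\otimes V^{\otimes n}\to R\otimes V^{\otimes n'}$ is a linear combination of composites of cups, caps and $Y_1$. It is $U$-linear, and it is natural for maps in $R$ that commute with $E$, $F$ and $K$. If $C$ is a scalar on $R$, then every $C_j$ is a blob operator, by \eqref{eq:JM}.

\begin{lemma}\label{lem:seam}
For $1\leq a\leq\ell$, every $U$-linear map $\Delta_a\otimes V^{\otimes n}\to\Delta_a\otimes V^{\otimes n'}$ is a blob operator.
\end{lemma}
\begin{proof}
Bending strands with cups and caps reduces the statement to $n'=0$. We argue by induction on $n$. View the map as $\phi:V^{\otimes n}\to\End_\kk\Delta_a$, whose target is tilting with character $\chi_a^2$. The vector $\phi(\up^{\otimes n})$ is primitive of weight $n$. By (Q1) such vectors form a line if $n=2j$ with $j<a$, and they vanish otherwise.

By \eqref{eq:Y}, the operator $\cap_1Y_1$ sends $w\otimes|{+}{+}\rangle$ to $-q^{-1}\kappa Ew$. Its $j$-fold composite therefore gives a non-zero vector of this line when $j<a$. After subtracting a blob operator we may assume that $\phi(\up^{\otimes n})=0$. By (Q1) and (Q2), $\phi$ is then a sum of $U$-linear maps that factor through a cap, and the induction hypothesis applies.
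\end{proof}

\subsection{The sector as a kernel}
Let $W=\Delta_{2\ell-\nu}$, on which $C=c(\nu)$, and let $Z\subseteq W$ be the sum of the weight spaces of weight at most $\nu-1$. In the standard basis of $W$ we have $Ew_k=[2\ell-\nu-k]w_{k-1}$. Hence $Z$ is stable under $E$ and $F$, and it has a basis $\zeta_0,\dots,\zeta_{\ell-1}$ with $\zeta_j$ of weight $\nu-1-2j$, $E\zeta_j=\zeta_{j-1}$ and $E\zeta_0=0$.

If $\nu=\ell$, then $Z=W=\Delta_\ell$. If $\nu<\ell$, then (Q4) gives
\[
\Delta_\nu\subset Z\subset W,\qquad W/\Delta_\nu\simeq\bV\otimes\Delta_{\ell-\nu},\qquad Z/\Delta_\nu\simeq\bar v_-\otimes\Delta_{\ell-\nu}.
\]
For a graded space $R$ on which $E$ acts, let $\K(R)$ be the kernel of $E$ in weight $\lambda-1$.

\begin{lemma}\label{lem:kernel}
The space $Z\otimes V^{\otimes n}$ is free over $\kk[E]/(E^\ell)$. Taking the coefficient of $\zeta_0$ gives isomorphisms $\K(Z\otimes V^{\otimes n})\simeq\X{n;d,z}$ that commute with cups and caps and take $Y_1$ to $q^{-\nu}J$. Consequently the blob operators induce exactly the elements of $\A$.
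\end{lemma}
\begin{proof}
If $E$ kills $\sum_j\zeta_j\otimes w_j$, then $w_{j+1}=-q^{2j+1-\nu}Ew_j$. So the map to $w_0$ is injective on $\ker E$. On the other hand, $E^\ell=0$ gives $\dim\ker E\geq2^n$, with equality only for a free module. This proves the freeness and the isomorphism.

Let $w_0=\up\otimes u+\dn\otimes u'$. The component of $w_1$ along $\up$ is $-q^{1-\nu}(q^{-1}Eu+u')$. By \eqref{eq:Y}, the coefficient of $\zeta_0$ after applying $Y_1$ is
\[
q^\nu\up\otimes u+q^{-\nu}\dn\otimes(u'-\kappa Eu).
\]
This is $q^{-\nu}Jw_0$, since $z^2q^{-d}=q^{2\nu}$. The last claim follows from lemma \ref{lem:J}, because $\Omega$ is a polynomial in $\Omega^{-1}$ on each sector.
\end{proof}

\subsection{Translation functors}\label{sub:transl}
Let $\mu\in\mathbb Z$, with $\mu\geq\ell$ if $\nu=\ell$. Put $t=|\mu-\nu|$, and let $\nu=\mu_0,\mu_1,\dots,\mu_t=\mu$ be the consecutive integers from $\nu$ to $\mu$. Let $R$ be one of $W$, $Z$, $\Delta_\nu$ and their quotients by $\Delta_\nu$. Define $\Theta_\mu R\subseteq R\otimes V^{\otimes t}$ as the joint generalized eigenspace on which $C_j$ has eigenvalue $c(\mu_j)$ for all $j$. The projection $\pi_\mu$ onto it is a polynomial in the $C_j$, which can be chosen to be the same for all these $R$. Thus $\pi_\mu$ is a blob operator and $\Theta_\mu$ is exact.

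For $0\leq a<\ell$, let $P_a$ be the module obtained from $\Delta_\ell$ in the same way, along the integers from $\ell$ to $\ell+a$. The rule $\chi_\mu\chi_2=\chi_{\mu+1}+\chi_{\mu-1}$ shows that $P_0=\Delta_\ell$, and that $P_a$ is tilting with character $\chi_{\ell+a}+\chi_{\ell-a}$ for $a>0$.

\begin{lemma}\label{lem:theta}
Let $n\geq0$ and $0\leq a<\ell$. Then, with $\nu<\ell$ in the last column,
\[
\begin{array}{c|c|c}
\mu&\Theta_\mu\Delta_\nu&\Theta_\mu(W/\Delta_\nu)\\ \hline
\ell(n+1)+a&\bV^{\otimes n}\otimes P_a&0\\
0<\mu<\ell&\Delta_\mu&\bV\otimes\Delta_{\ell-\mu}\\
-\ell n-a&0&\bV\otimes\bV^{\otimes n}\otimes P_a
\end{array}
\]
For $\Theta_\mu(Z/\Delta_\nu)$, replace the first factor $\bV$ of the last column by $\bar v_-$. In particular $\bV^{\otimes n}\otimes P_a$ is tilting.
\end{lemma}
\begin{proof}
The same character rule gives $\Theta_\mu\Delta_\nu=\Delta_\mu$ for $0<\mu\leq\ell$, and $\Theta_0\Delta_\nu=0$. One step beyond $P_{\ell-1}$ the character is $\chi_{2\ell}$, which is that of the simple module $\bV\otimes\Delta_\ell$. Now $c(\mu+\ell)=q^\ell c(\mu)$, and $C=q^\ell(1\otimes C)$ on $\bV\otimes R$. The factor $\bV$ can therefore be set aside and the argument repeated. This gives the middle column. The last column is the middle one for $\ell-\nu$ and $\ell-\mu$, tensored on the left by $\bV$, because $c(\mu)=q^\ell c(\ell-\mu)$.
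\end{proof}

For $0<a<\ell$, the module $P_a$ has the submodule $\Delta_{\ell+a}$, with quotient $\Delta_{\ell-a}$. Let $u_a$ be its highest weight vector, and let $u'_a$ be that of the socle $\Delta_{\ell-a}$ of $\Delta_{\ell+a}$. Their weights are $\ell+a-1$ and $\ell-a-1$. They span $\ker E$, since $P_a$ is a summand of $\Delta_\ell\otimes V^{\otimes a}$ and hence free over $\kk[E]/(E^\ell)$. In $P_0$, the highest weight vector $u_0$ spans $\ker E$. The kernel of $E$ in $\bV^{\otimes n}\otimes P_a$ is $\bV^{\otimes n}\otimes\ker E$.

Write the character of $\bV^{\otimes n}$ as $\sum_jr_j\bar\chi_j$, where $\bar\chi_j$ is $\chi_j$ with its weights multiplied by $\ell$. Here $j\not\equiv n\pmod 2$, and $r_1$ is the number of planar diagrams $0\to n$. The character of $\bV^{\otimes n}\otimes P_a$ is
\begin{equation}\label{eq:char}
\textstyle\sum_jr_j(\chi_{\ell j+a}+\chi_{\ell j-a})\quad\text{if }a>0,\qquad\sum_jr_j\chi_{\ell j}\quad\text{if }a=0 .
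\end{equation}

\begin{lemma}\label{lem:homP}
Consider the $U$-linear maps $\bV^{\otimes n}\otimes P_a\to\bV^{\otimes n'}\otimes P_{a'}$, restricted to $\ker E$. Below, $\phi$ runs over the span of the planar diagrams with parameter $q_*$.

\noindent\textup{(a)} If $a'=a$ and $n\equiv n'\pmod 2$, these restrictions are the maps $\phi\otimes1$.

\noindent\textup{(b)} If $a>0$, $a'=\ell-a$ and $n\not\equiv n'\pmod 2$, they are the maps given by $w\otimes u_a\mapsto\phi(w\otimes\bar v_+)\otimes u'_{a'}$ and $w\otimes u'_a\mapsto0$.
\end{lemma}
\begin{proof}
(a) By (Q1) and \eqref{eq:char}, the dimension of the space of maps is the number of diagrams $n\to n'$ if $a=0$, and twice this number if $a>0$. In the second case, let $\theta$ be the composite $P_a\to\Delta_{\ell-a}\to P_a$. The maps $\phi\otimes1+\phi'\otimes\theta$ then fill the space, and $\theta$ kills $\Delta_{\ell+a}\supseteq\ker E$.

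(b) The primitive vector $\bar v_+\otimes u'_{a'}$ has weight $\ell+a-1$, so it defines a map $\Delta_{\ell+a}\to\bV\otimes P_{a'}$. Its image is the simple module $\bV\otimes\Delta_a$, so it kills $u'_a$. By (Q1) it extends to $\gamma:P_a\to\bV\otimes P_{a'}$. The maps $(\phi\otimes1)(1\otimes\gamma)$ restrict as stated. They depend injectively on $\phi$, because $\bV^{\otimes n}\otimes\bar v_+$ generates $\bV^{\otimes(n+1)}$. By \eqref{eq:char}, the dimension of the space of all maps is the number of diagrams $n+1\to n'$, so there are no others.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\nu<\ell$, $\mu\leq0$ and $\mu'\geq\ell$. Every $U$-linear map $\Theta_\mu W\to\Theta_{\mu'}W$ is induced by a blob operator.
\end{lemma}
\begin{proof}
Put $r=\ell-\nu$. Let $\iota:W\to\Theta_\ell W\otimes V^{\otimes r}=\Delta_\ell\otimes V^{\otimes r}$ be the insertion of $r$ nested cups, followed by $\pi_\ell\otimes1$. Bending the last $r$ strands back recovers $\pi_\ell$, which is non-zero on $\Delta_\nu\otimes V^{\otimes r}$. So $\iota$ is non-zero on the simple socle $\Delta_\nu$ of $W$, and it is injective.

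The generalized $c(\nu)$-eigenspace of $C$ in $\Delta_\ell\otimes V^{\otimes r}$ has character $\chi_{\ell+r}+\chi_{\ell-r}$. It therefore equals $P_r=\Theta_{2\ell-\nu}W$, and it contains the image of $\iota$. Since $c(\nu-j)=c(2\ell-\nu+j)$, the blob operator $\iota\otimes1$ restricts to an injection $\Theta_\mu W\to\Theta_{2\ell-\mu}W$. This is an isomorphism, because the dimensions agree by lemma \ref{lem:theta}. Finally $\Theta_{2\ell-\mu}W=\Theta_{2\ell-\mu}\Delta_\nu$ and $\Theta_{\mu'}W=\Theta_{\mu'}\Delta_\nu$, so lemma \ref{lem:seam} provides every map between these two modules.
\end{proof}

\section{The structure of the XXZ spin chains as $\atl N$-modules}\label{sec:struc}

The pair $(d,z)$ is critical throughout. We assume $\ell\geq2$ in the first two subsections, and we keep the node of size $0$ until further notice.

\subsection{The idempotents attached to the nodes}
To a node $v$ attach the integer $\mu(v)$, equal to $\nu+t(v)$ in the families $\fD$ and $\fT$, to $\nu-t(v)$ in the families $\fS$ and $\fH$, and to $\lambda$ for $v=\fO$. By lemma \ref{lem:kernel}, $\pi_{\mu(v)}$ defines an idempotent $\pi_v\in1_{t(v)}\A1_{t(v)}$ with image $\K(\Theta_{\mu(v)}Z)$. These idempotents are orthogonal, since two nodes of the same size give different eigenvalues to $C_1$.

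\begin{proposition}\label{prop:idem}
We have $\pi_v\mathbf X\simeq\M_v$. If $L$ is a simple $\A$-module of size $t$, then $\pi_vL\neq0$ for some node $v$ of size $t$, and $1_NL=\Li{N;t,x(v)}$.
\end{proposition}
\begin{proof}
We compute $\K(\Theta_\mu Z)$ for every $\mu\equiv\pm\lambda\pmod{2\ell}$. For $\mu\geq\ell$ or $\mu\leq0$, lemma \ref{lem:theta} and the weights of $u_a$ and $u'_a$ give
\begin{equation}\label{eq:spaces}
\begin{array}{c|c|c|c}
f&\mu&n\bmod 2&\K(\Theta_\mu Z)\\ \hline
\fD&\ell(n+1)+b&m-1&\M_{n,m-1}\otimes u_b\\
\fT&\ell(n+1)+(\ell-b)&m&\M_{n,m}\otimes u'_{\ell-b}\\
\fS&-\ell n-b&m&\bar v_-\otimes\M_{n,m}\otimes u_b\\
\fH&-\ell n-(\ell-b)&m+1&\bar v_-\otimes\M_{n,m+1}\otimes u'_{\ell-b}
\end{array}
\end{equation}
Here $\M_{n,j}$ is identified with the space of weight $\ell j$ in $\bV^{\otimes n}$. The rows $\fT$ and $\fH$ are absent if $b=0$, and the rows $\fS$ and $\fH$ are absent if $\nu=\ell$.

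For $0<\mu<\ell$, the space $\Theta_\mu Z$ has dimension $\ell$ and is free over $\kk[E]/(E^\ell)$. Its kernel of $E$ is thus the highest weight line of $\Delta_\mu$, and $\K(\Theta_\mu Z)$ vanishes unless $\mu=\lambda$. This is the node $\fO$. Among these $\mu$ with $|\mu-\nu|\leq N$, the non-zero spaces are therefore exactly those of the nodes.

Now let $L$ have size $t\geq1$. On $1_tL$ the $g_j$ are the identity, so $\Omega^{-1}=z^{-1}q^{(t+d)/2}q^\nu Y_1$ by lemmas \ref{lem:J} and \ref{lem:kernel}. The eigenvalues of $Y_1$ are $q^{\pm\nu}$, so the simple $\atl t$-module $1_tL$ is a line. Choose the sign so that $Y_1=q^{\pm\nu}$ on it, taking $+$ if $\nu=\ell$.

By \eqref{eq:JM} we have $Y_j=q^{\pm\nu+j-1}$ on this line, hence $C_j=c(\nu\pm j)$. But $C_t=c(\lambda)$ on all of $\K(Z\otimes V^{\otimes t})$. Thus $\mu=\nu\pm t$ is congruent to $\lambda$ or $-\lambda$ modulo $2\ell$, and $\pi_\mu$ is the identity on $1_tL$. So $\mu=\mu(v)$ for a node $v$, and the value of $\Omega^{-1}$ is $x(v)$. If $t=0$, take $\mu=\nu=\lambda$.
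\end{proof}

\subsection{The maps between nodes}
If $q_*=-1$, multiply each word $x$ by $(-1)^{\sum_{j:\,x_j=-}j}$. Up to a sign that is constant on each $\M_{n,j}$, this turns the cups and caps with parameter $q_*$ into those of section \ref{sec:main}, and it commutes with adding a letter at either end. We make this change of basis. From now on $\phi$ runs over the span of the planar diagrams with parameter $1$, which contains the permutations.

\begin{proposition}\label{prop:maps}
The space $\pi_{v'}\A\pi_v$ of maps $\M_v\to\M_{v'}$ consists of
\begin{enumerate}
\item the maps $\phi$, if $v$ and $v'$ are in the same family;
\item the maps $w\mapsto\phi(w\varepsilon)$, for an arrow $f\to g$ of \eqref{eq:table} with $\varepsilon=m_g-m_f$;
\item the maps $w\mapsto\phi({-}w{+})$, from $\fS$ to $\fT$;
\item the maps $\phi$ from $(\fS,n)$ to $\fO$ and from $\fO$ to $(\fT,n')$, where $\M_\fO$ is identified with $\M_{0,0}$.
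\end{enumerate}
It is zero in all other cases.
\end{proposition}
\begin{proof}
By lemma \ref{lem:kernel}, we must find the maps $\K(\Theta_\mu Z)\to\K(\Theta_{\mu'}Z)$ induced by blob operators, where $\mu=\mu(v)$ and $\mu'=\mu(v')$. Adding a letter on the left or on the right gives the same space of maps in (2), because $\phi$ may include a permutation.

\smallskip\noindent{\bf\itshape Case 1: $\mu\geq\ell$.} Then $\Theta_\mu Z=\Theta_\mu\Delta_\nu$ is mapped into $\Theta_{\mu'}\Delta_\nu$, which is zero if $\mu'\leq0$. If $\mu'\geq\ell$, lemma \ref{lem:seam} shows that exactly the $U$-linear maps occur. Lemma \ref{lem:homP} and \eqref{eq:spaces} then give (1) for $\fD$ and $\fT$, (2) for $\fD\to\fT$, and zero from $\fT$ to $\fD$.

\smallskip\noindent{\bf\itshape Case 2: $\mu,\mu'\leq0$.} Now only $Z/\Delta_\nu=\bar v_-\otimes\Delta_{\ell-\nu}$ contributes. The blob operators act on it as they do on $\Delta_{\ell-\nu}$, with $Y_1$ multiplied by $q^\ell$. The same two lemmas give (1) for $\fS$ and $\fH$, (2) for $\fS\to\fH$, and zero from $\fH$ to $\fS$.

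\smallskip\noindent{\bf\itshape Case 3: $\mu\leq0$ and $\mu'\geq\ell$.} Blob operators on $Z$ are restrictions of blob operators on $W$. By lemma \ref{lem:cross}, we get exactly the $U$-linear maps
\[
\bV\otimes\bV^{\otimes n}\otimes P_a\longrightarrow\bV^{\otimes n'}\otimes P_{a'},
\]
evaluated with $\bar v_-$ in the first factor. Lemma \ref{lem:homP}(a) gives (2) for $\fS\to\fD$ and $\fH\to\fT$. Lemma \ref{lem:homP}(b) gives (3), and zero from $\fH$ to $\fD$.

\smallskip\noindent{\bf\itshape Case 4: $v=\fO\neq v'$.} Here $m=0$, and $\K(\Theta_\lambda Z)$ is the highest weight line of $\Theta_\lambda\Delta_\nu=\Delta_b$. By lemma \ref{lem:seam} we get the restrictions of all $U$-linear maps $\Delta_b\to\Theta_{\mu'}\Delta_\nu$. By \eqref{eq:char} these vanish unless $v'$ is in $\fT$. In that case a dimension count shows that they are the maps $\phi\otimes(\Delta_b\hookrightarrow P_{\ell-b})$.

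\smallskip\noindent{\bf\itshape Case 5: $v\neq\fO=v'$.} By freeness, $\K(\Theta_\mu Z)$ lies in the image of $E^{\ell-1}$. On $\Theta_\lambda Z$, the map $E^{\ell-1}$ kills $\Delta_b$ and has image $\K(\Theta_\lambda Z)$. The map we seek therefore depends only on the induced map $\Theta_\mu(Z/\Delta_\nu)\to\Theta_\lambda(Z/\Delta_\nu)$, and it is non-zero if the latter is onto. In particular it vanishes for $\mu\geq\ell$.

For $\mu\leq0$, the induced map comes from an arbitrary $U$-linear map $\bV^{\otimes n}\otimes P_a\to\Delta_{\ell-b}$, as in case 2. By \eqref{eq:char} there is none for $\fH$. For $\fS$ they are the maps $\phi\otimes(P_b\twoheadrightarrow\Delta_{\ell-b})$. So $(\fS,0)\to\fO$ is non-zero, and every map $(\fS,n)\to\fO$ is its composite with some $\phi$.
\end{proof}

\subsection{The reduction to permutation modules}
Table \eqref{eq:table} gives the inequality
\begin{equation}\label{eq:inter}
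t(g,n-1)<t(f,n)\qquad\text{whenever $f$ and $g$ are joined by an arrow, in either direction.}
\end{equation}
Indeed, each difference is one of $2\nu$, $2(\ell-\nu)$, $2b$ and $2(\ell-b)$, and it is positive when both families are present.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $\ell\geq2$ and $\pi=\sum_v\pi_v$. We first show that $\pi\A\pi=\B$. The maps of proposition \ref{prop:maps} include the generators of $\B$. Conversely, we must factor each of them into generators without leaving the set of nodes. A factorization through a space $\M_{n,m_f}$ with $n<|m_f|$ is zero, so only the sizes need attention.

A planar diagram is a product of caps followed by cups, which settles (1) and (4). In (2), first apply the caps that do not involve the last strand. Then append $\varepsilon$ if that strand is a through line, and delete $-\varepsilon$ if it is capped. Only cups remain.

In (3), apply the caps that involve neither extreme strand, which leaves a word $w$ of some length $j\leq n$. There are three possibilities.
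\begin{itemize}
\item No cap remains. Then $j+2\leq n'$, and the map factors through $(\fD,j+1)$.
\item An extreme strand is capped with a letter of $w$. Then the map factors through $(\fD,j-1)$ or $(\fH,j-1)$.
\item The two extreme strands are capped together. Then $j=0$, and the map factors through $\fO$.
\end{itemize}
In the first two cases the intermediate size is at most $N$ by \eqref{eq:inter}, and both factors are of type (2). Hence $\pi\A\pi=\B$ and $\pi\mathbf X=\M$.

By proposition \ref{prop:idem}, $\pi$ kills no simple module. If the pair is not problematic, neither does $1_N$, by lemma \ref{lem:size}. If it is problematic, $1_N$ and $\pi-1_0$ both kill exactly the simple module of size $0$. In both cases the Morita equivalence follows from subsection \ref{sub:action}.

If $\ell=1$, then $\nu=1$ and $b=0$. The only family is $\fD$, with $m_\fD=d$ and $t(\fD,n)=n$. Lemma \ref{lem:J} gives $J=1$, so $\A$ is spanned by the planar diagrams with parameter $q=\pm1$. After the change of signs above, $\A=\B$ and $\mathbf X=\M$. Lemma \ref{lem:size} applies as before, and lemma \ref{lem:J} gives the value $x(v)$.

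It remains to list the composition factors. The maps between different families span a nilpotent ideal of $\B$, so each simple $\B$-module lives on one family $f$. By appendix \ref{app:perm}, there is one simple module for each node $(f,n)$. It is non-zero on that node and zero on the earlier ones, and it has the stated multiplicity. By proposition \ref{prop:idem}, the corresponding $\atl N$-module is $\Li{(f,n)}$.
\end{proof}

\subsection{Loewy diagrams, socles and heads}
\begin{proof}[Proof of theorem \ref{thm:diagram}]
(a) The factor of size $0$ has multiplicity one, so its node may be deleted at the end. Lemma \ref{lem:ss} shows that the last two conditions are equivalent, and the first clearly implies them. Assume that they hold, and use the notation $y_n$, $\tau_n$ of appendix \ref{app:perm}. Each family is then semisimple under cups and caps. Its factor at the node $n$ is generated by $y_n$, and a submodule contains this factor if and only if $\tau_n$ is non-zero on it.

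For an arrow $f\to g$, the maps of type (2) therefore lead from the factor $(f,n)$ to the factor $(g,n')$ if and only if $\tau_{n'}\phi(y_n\varepsilon)\neq0$ for some diagram $\phi$. Such a diagram has no cup, and no cap among its first $n$ strands. It is thus the identity or the last cap, and the corresponding values are $\tau_n(y_n)$ and $\pm\tau_{n-1}(y_{n-1})$. These are non-zero whenever the nodes exist. The maps through $\fO$ clearly link $(\fS,0)$, $\fO$ and $(\fT,0)$ only. Since all these maps generate $\B$, the submodules are the closed sets of $\Gamma$. For a problematic pair, the path through the deleted node $\fO$ is implied by the path through $(\fD,1)$ unless $N=2$.

(b) Apply lemma \ref{lem:large} to the family $\fD$, which is always present. Let $\pi'$ be the primitive idempotent of $\B$ with $\pi'\M=\bT(n)_{m_\fD}$. The lemma gives a $\pi'\B\pi'$-submodule $R$ of $\pi'\M$ with $\dim R/\rad R\geq c$. Since $\pi'\rad(\B)\pi'=\rad(\pi'\B\pi')$, the head of $\B R$ contains at least $c$ copies of one simple module.
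\end{proof}

\begin{proof}[Proof of theorem \ref{thm:socle}]
A simple submodule of $\M$ lies in one family $f$ and is killed by all the maps that leave $f$. Since cups are injective, its component at $(f,n_f)$ is non-zero, and this component is stable under $\mathfrak S_{n_f}$.

Suppose that $f\to g$ is an arrow of \eqref{eq:table} and that $g$ has a node. By \eqref{eq:inter}, one of $(g,n_f\pm1)$ is a node. If $(g,n_f+1)$ is a node, we reach a contradiction because appending a letter is injective. If $(g,n_f-1)$ is a node, every word of $\M_{(f,n_f)}$ contains the letter $-\varepsilon$. After a permutation, deletion is non-zero on the submodule, again a contradiction.

The map $\fO\to(\fT,0)$ is injective. If $\fS\to\fO$ is the only arrow that leaves $\fS$, then $(\fS,0)$ is the only node of $\fS$ by \eqref{eq:inter}, and its map to $\fO$ is injective. When $\fO$ is deleted, the composite to $(\fT,0)$ serves the same purpose. So the socle lies in the families that no arrow leaves, where it is given by lemma \ref{lem:soc}.

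Transposition exchanges cups with caps and appending with deleting, up to signs. The dual of $\M$ is therefore the same construction with all arrows reversed. This gives the head.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorems \ref{thm:generic} and \ref{thm:main} cover every field and all values of $q$, $z$, $d$ and $N$. When $p\neq2$, a cup followed by a cap at the same position is the invertible scalar $-2$, so each node is a retract of the last node of its family. A submodule of the periodic chain then amounts to a compatible choice of submodules in at most four permutation modules, together with the line $\M_\fO$ when it is present.

The literal extension of \cite[theorem 2.4]{PSA}, a Loewy diagram over every field, is false by theorem \ref{thm:diagram}(b), and part (a) gives the exact range in which the complex diagram remains valid. The equivalence of theorem \ref{thm:main} preserves the socle and radical series. In positive characteristic, however, we have a closed formula only for the socle and the head, and not for the intermediate layers. Such a formula would include one for all two-part permutation modules of the symmetric groups, and we do not know of one.

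\appendix
\section{Two-part permutation modules}\label{app:perm}

In this appendix $\bV$ is the natural module of $SL_2$ over $\kk$, and $\bT(n)$ is the indecomposable tilting module of highest weight $n$. Fix $m\in\mathbb Z$ and $n_*\geq|m|$. Let $\M^{(m)}=\bigoplus_n\M_{n,m}$, over $|m|\leq n\leq n_*$ with $n\equiv m\pmod 2$, with the action of cups and caps.

By (Q2), $\M^{(m)}$ is the space of weight $m$ in $\bigoplus_n\bV^{\otimes n}$, as a module over the endomorphism algebra of this tilting module. Write $\bV^{\otimes n}=\bT(n)\oplus R_n$, where $R_n$ is a sum of modules $\bT(j)$ with $j<n$. Passing to the basic algebra turns $\M^{(m)}$ into $\bigoplus_n\bT(n)_m$. There is thus one composition factor $\overline L_n$ for each $n$. It first appears in the component $n$, and its multiplicity is $\dim\bT(n)_m$. This is $1$ if $p=0$.

If $p>0$ and $n+1=\sum_{i=0}^hb_ip^i$ with $b_h\neq0$, Donkin's formula \cite{Don,STWZ} states that
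\begin{equation}\label{eq:donkin}
\bT(n)\simeq\bigotimes_{i<h}\bT(p-1+b_i)^{[i]}\otimes\bT(b_h-1)^{[h]},
\end{equation}
where $[i]$ denotes the $i$-th Frobenius twist. The Weyl factors of $\bT(n)$ occur once each, and their dimensions are the distinct integers $b_hp^h\pm\dots\pm b_0$. This gives the multiplicities in theorem \ref{thm:main}.

Let $y_n\in\M_{n,m}$ be the sum of all words, and let $\tau_n$ be the linear form that adds the coefficients. Then $y_n$ spans the common kernel of the caps, $\ker\tau_n$ is the sum of the images of the cups, and $\tau_n(y_n)=\dim\M_{n,m}$. With $r=\frac12(n-m)$, we have $y_n=F^{(r)}\up^{\otimes n}$ and $E^{(r)}w=\tau_n(w)\up^{\otimes n}$. Hence $y_n\in\bT(n)$, and $\tau_n$ vanishes on $R_n$.

\begin{lemma}\label{lem:ss}
The module $\M^{(m)}$ is multiplicity free if and only if $\tau_n(y_n)\neq0$ for all $n$. In that case it is semisimple.
\end{lemma}
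\begin{proof}
Suppose that $\bT(n)_m$ is a line for all $n<n_0$. For these $n$, it is spanned by $y_n$, and $\tau_n(y_n)\neq0$. Let $\psi:\bT(n)\to\bT(n')$ be a non-isomorphism with $n,n'<n_0$. If $n'\leq n$, it kills the highest weight vector, hence also $y_n$. If $n'>n$, its image has no weight $n'$, so $\tau_{n'}\psi=0$. In both cases $\psi$ is zero in weight $m$. This proves one implication and the semisimplicity.

Suppose moreover that $\dim\bT(n_0)_m>1$, and take $w\neq0$ in $\bT(n_0)_m\cap\ker\tau_{n_0}$. It is a sum of images of vectors under maps $\bT(n)\to\bT(n_0)$ with $n<n_0$. The composite of such a map with a map to $\bT(n')$, where $n'<n_0$, is not an isomorphism, so it is zero in weight $m$. Every cap therefore kills $w$. So $w$ is a multiple of $y_{n_0}$, and $\tau_{n_0}(y_{n_0})=0$.
\end{proof}

\begin{lemma}\label{lem:soc}
The socle of $\M^{(m)}$ is multiplicity free. For $p>0$, it contains $\overline L_n$ if and only if \eqref{eq:digits} holds for all the indices $i$ specified there, with $m_f=m$ and $n_f=n_*$. This remains true for $p=2$ and $m=0$ when the component $n=0$ is deleted.
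\end{lemma}
\begin{proof}
The component $n$ of a submodule isomorphic to $\overline L_n$ is killed by all the $e_j$, so it is $\kk y_n$. (When the component $0$ is deleted and $n=2$, use $e_1^2=0$.) We must therefore decide when $y_n$ generates a simple module. By (Q1), every primitive vector of weight $n$ in a tilting module is an image of $\up^{\otimes n}$. So $y_n$ generates a simple module if and only if $F^{(r)}u=0$ for all primitive vectors $u$ of weight $n$ in the modules $\bT(n')$ with $n<n'\leq n_*$.

Write $n'+1=\sum_{j\leq h}b_jp^j$. For $j<h$, the factor $j$ of \eqref{eq:donkin} has, before twisting, primitive vectors of weights $c_j=p-1\pm b_j$. The last factor has one of weight $c_h=b_h-1$. Each of them generates a Weyl module. Counting Weyl factors shows that their tensor products $u=\bigotimes_ju_j$ give all the primitive vectors of $\bT(n')$, up to scalars. We have
\[
F^{(r)}u=\sum_{\sum_jr_jp^j=r}\ \bigotimes_jF^{(r_j)}u_j ,
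\]
and the non-zero terms are linearly independent. So $F^{(r)}u\neq0$ if and only if $r=\sum_jr_jp^j$ for some integers $0\leq r_j\leq c_j$.

Suppose that $u$ has weight $n=\sum_jc_jp^j<n'$ and that $F^{(r)}u\neq0$. Let $i$ be the first index with $c_i=p-1-b_i$ and $b_i\neq0$. Then the digit of $p^i$ in $n+1$ is $a_i=p-b_i\neq0$, and $n+2(p-a_i)p^i\leq n'\leq n_*$. Moreover
\begin{equation}\label{eq:partial}
\textstyle\sum_{j\leq i}c_jp^j=n\bmod p^{i+1}.
\end{equation}
Hence $r\bmod p^{i+1}=\sum_{j\leq i}r_jp^j$ is at most $n\bmod p^{i+1}$, and \eqref{eq:digits} fails for $i$.

Conversely, suppose that \eqref{eq:digits} fails for a specified index $i$, and put $n'=n+2(p-a_i)p^i$. Then $b_i=p-a_i$ and $i<h$. Take the minus sign at $i$ and the plus sign elsewhere. This gives a vector $u$ of weight $n$, for which \eqref{eq:partial} holds. Since $c_j\geq p-1$ for $j\neq i,h$, the sums $\sum_{j\leq i}r_jp^j$ take every value from $0$ to $n\bmod p^{i+1}$. For the same reason, the sums $\sum_{j>i}r_jp^j$ take every multiple of $p^{i+1}$ from $0$ to $n$. As $0\leq r\leq n$, it follows that $F^{(r)}u\neq0$.
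\end{proof}

\begin{lemma}\label{lem:large}
Let $p>0$ and $c\geq1$. There is an $n\equiv m\pmod 2$ such that some radical layer of the $\End\bT(n)$-module $\bT(n)_m$ has dimension at least $c$.
\end{lemma}
\begin{proof}
Choose $n\equiv m\pmod 2$ such that $n+1$ has $k$ non-zero digits besides the leading one, with $2^k\geq c(k+1)$. Put the leading digit so high that all $2^k$ Weyl factors of $\bT(n)$ contain the weight $m$. Then $\bT(n)_m$ and $\End\bT(n)$ both have dimension $2^k$.

The $k$ corresponding factors of \eqref{eq:donkin} each have endomorphism algebra $\kk[\theta]/(\theta^2)$. By dimension, $\End\bT(n)=\kk[\theta_1,\dots,\theta_k]/(\theta_1^2,\dots,\theta_k^2)$. Hence $\bT(n)_m$ has at most $k+1$ radical layers, and one of them has dimension at least $2^k/(k+1)\geq c$.
\end{proof}

\end{document}
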